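\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Inverse iteration for the Hessian eigenvalue]{The exact rate of convergence of inverse iteration for the Hessian eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

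\begin{abstract}
We study the $k$-Hessian eigenvalue problem on bounded $k$-hyperconvex domains in $\R^n$, with no regularity assumption on the boundary. First, we show that weak eigenfunctions are smooth and unique up to scaling, and that Le's inverse iterative scheme converges to one of them, uniformly and locally smoothly. This answers questions of Le. Second, we find the leading term of the error. Without regularization, it is geometric, and its ratio is that of the first two eigenvalues of the linearized operator. For the Monge--Amp\`ere operator, this ratio equals $n/(2n+2)$ on every bounded convex domain, and the constants in the error estimates depend only on $n$. The proofs use a Picone type identity and a Brascamp--Lieb type inequality.
\end{abstract}
\maketitle

\section{Introduction and statements of the main results}
This paper determines whether, and how fast, inverse iteration converges for the $k$-Hessian eigenvalue problem. We start with the Monge--Amp\`ere case, where the method originated.

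\subsection{The Monge--Amp\`ere eigenvalue problem}
A bounded convex domain $\Omega\subset\R^n$ carries exactly one number $\lambda>0$ for which
\[
\det D^2w=\lambda^n|w|^n\ \text{ in }\Omega,\qquad w=0\ \text{ on }\p\Omega
\]
has a nonzero convex solution, and this solution is unique up to scaling. This is due to Lions \cite{Lions} for smooth uniformly convex domains, where Tso \cite{Tso} gave a variational formula for $\lambda$, and to Le \cite{Le18} in general.

Abedin and Kitagawa \cite{AK} proved that an inverse iteration, the case $k=n$, $a_m=0$ of \eqref{scheme} below, converges to an eigenfunction. Their result was extended to general initial data in \cite{Le20}, and an inexact variant was studied in \cite{CLYY}. Lu and Zeriahi \cite{LZ} treated general measures and the complex Monge--Amp\`ere and Hessian operators; see also \cite{Le26}. To our knowledge, the speed at which the iterates converge has not been determined in any of these settings.

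\subsection{The $k$-Hessian eigenvalue problem}
We assume $2\le k\le n$ throughout, since the case $k=1$ is linear. For a symmetric matrix $A$, let $S_k(A)$ be the $k$-th elementary symmetric function of its eigenvalues, and let $S_k'(A)=(\p S_k/\p A_{ij})$. Put $\Gamma_k=\{A: S_1(A),\dots,S_k(A)>0\}$. A $C^2$ function is \emph{$k$-admissible} if its Hessian lies in $\Gamma_k$. A continuous function $u$ is \emph{$k$-convex} if it is locally a uniform limit of $k$-admissible functions. In that case $S_k(D^2u)$ denotes the Hessian measure of Trudinger and Wang \cite{TW1}.

For a bounded domain $\Omega$, let $\cK$ be the set of nonzero $k$-convex functions in $C(\Ob)$ that vanish on $\p\Omega$. Being subharmonic, they are negative in $\Omega$. We consider the problem
\begin{equation}\label{EVP}
S_k(D^2w)=\lambda^k|w|^k\ \text{ in }\Omega,\qquad w\in\cK .
\end{equation}
We call $\Omega$ \emph{$k$-hyperconvex} if $\cK\neq\emptyset$, which is clearly necessary for \eqref{EVP} to be solvable. All bounded convex domains are $k$-hyperconvex, and so are all smooth bounded uniformly $(k-1)$-convex domains.

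On the latter domains, Wang \cite{W1} solved \eqref{EVP} and proved uniqueness in $C^\infty(\Omega)\cap C^{1,1}(\Ob)$; see \cite{BP} for a viscosity approach. On smooth uniformly convex domains, $w\in C^\infty(\Ob)$ by Le--Savin \cite{LS} for $k=n$ and by Qiu--Yan \cite{QY} for $k<n$. On those domains Le \cite[Theorem 1.1]{Le} also characterized $\lambda$ through linear operators. For $k<n$, he asked \cite[Section 5]{Le} whether weak solutions of \eqref{EVP} are smooth, whether they determine $\lambda$, and whether they are unique up to scaling.

Let $V_k$ be the set of continuous, positive definite, symmetric matrix fields $A$ on $\Omega$ such that $\tr(A(x)M)\ge S_k(M)^{1/k}$ for all $x\in\Omega$ and $M\in\Gamma_k$. By \cite[Proposition 2.1]{KT}, this is the class used in \cite{Le}. As in \cite{BNV}, define the principal eigenvalue
\[
\lambda_1^A=\sup\{\mu:\ -\tr(AD^2v)\ge\mu v\text{ in $\Omega$ for some positive }v\in W^{2,n}_{loc}(\Omega)\}.
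\]
Our first theorem answers the three questions and extends the characterization.

\begin{thm}[The Hessian eigenvalue of a $k$-hyperconvex domain]\label{thmA}
Let $\Omega$ be a bounded $k$-hyperconvex domain.
\begin{enumerate}
\item[(i)] Problem \eqref{EVP} is solvable for exactly one $\lambda>0$. The solution $w$ is unique up to a positive factor, and it is smooth and $k$-admissible in $\Omega$.
\item[(ii)] We have $\lambda=\min_{A\in V_k}\lambda_1^A$.
\end{enumerate}
\end{thm}

\subsection{Convergence of the inverse iterative scheme}
Define the Rayleigh quotient
\[
R_k(u)=\frac{\int_\Omega|u|S_k(D^2u)}{\int_\Omega|u|^{k+1}} .
\]
Given numbers $a_m\ge0$ and a nonzero $u_0\in C(\Ob)$, consider the scheme
\begin{equation}\label{scheme}
S_k(D^2u_{m+1})=R_m|u_m|^k+a_m\ \text{ in }\Omega,\qquad u_{m+1}\in\cK .
\end{equation}
Here $R_m=R_k(u_m)$ for $m\ge1$. The number $R_0>0$ is arbitrary, the usual choice being $R_k(u_0)$.

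Le \cite{Le} introduced \eqref{scheme} with $a_m=(m+1)^{-2}$ on smooth uniformly $(k-1)$-convex domains. He proved that $R_m\to\lambda^k$, and he bounded $R_m-\lambda^k$ in terms of the increments $u_{m+1}-u_m$. For $k<n$, he obtained a subsequence converging weakly in $W^{1,q}_{loc}$, with a local $L^1$ type convergence of the Hessians. He left open whether the limit is an eigenfunction and whether the whole sequence converges.

The speed of convergence is governed by the linearization of \eqref{EVP}:
\begin{equation}\label{LEVP}
-\tfrac1k\tr\big(S_k'(D^2w)D^2\psi\big)=\mu|w|^{k-1}\psi\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\p\Omega,
\end{equation}
where $\psi\in C^2(\Omega)\cap C(\Ob)$. We will see that its eigenvalues form a sequence $\lambda^k=\mu_1<\mu_2\le\cdots\to\infty$. Let $\cE$ be the eigenspace of $\mu_2$, and set
\[
\theta=\mu_1/\mu_2\in(0,1).
\]
Convergence in $C^\infty_{loc}(\Omega)$ will mean that, for each $l$ and each $U\Subset\Omega$, the terms eventually belong to $C^l(\overline U)$ and converge in that space.

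\begin{thm}[Convergence and exact rates]\label{thmB}
Let $\Omega$ be a bounded $k$-hyperconvex domain and let $(u_m)$ be given by \eqref{scheme}.
\begin{enumerate}
\item[(i)] If $\sum a_m<\infty$, then $R_m\to\lambda^k$, and $u_m$ converges to a solution $u_\infty$ of \eqref{EVP}, uniformly on $\Ob$ and in $C^\infty_{loc}(\Omega)$.
\item[(ii)] If $a_m\equiv0$, then $0\le R_m-\lambda^k\le C\theta^{2m}$ for $m\ge1$, and there is $\psi\in\cE$ such that
\[
\theta^{-m}(u_m-u_\infty)\to\psi\quad\text{uniformly on $\Ob$ and in }C^\infty_{loc}(\Omega).
\]
Both rates are optimal on every $\Omega$. Indeed, $\psi\ne0$ for some $u_0\in\cK\cap C^\infty(\Omega)$, and $\psi\neq0$ implies $\liminf\theta^{-2m}(R_m-\lambda^k)>0$.
\item[(iii)] If $a_m=(m+1)^{-2}$, then $R_m-\lambda^k=o(m^{-2})$ and
\[
m(u_m-u_\infty)\to-\frac{\int_\Omega|u_\infty|}{k\lambda^k\int_\Omega|u_\infty|^{k+1}}\;u_\infty\quad\text{in }C^\infty_{loc}(\Omega).
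\]
\end{enumerate}
\end{thm}

Thus the regularizing term of \cite{Le} is not needed for convergence, and it slows the iterates down to the order $1/m$. We make no claim about the convergence of derivatives up to the boundary.

\subsection{A universal rate for the Monge--Amp\`ere operator}
When $k=n$, the number $\theta$ does not depend on the domain.

\begin{thm}[The rate of the Abedin--Kitagawa iteration]\label{thmC}
Let $k=n$ and let $\Omega$ be any bounded convex domain in $\R^n$.
\begin{enumerate}
\item[(i)] We have $\theta=\dfrac n{2n+2}$ and $\cE=\{w\,\xi\cdot Dw:\ \xi\in\R^n\}$.
\item[(ii)] Let $a_m\equiv0$. For every nonzero $u_0\in C(\Ob)$ and every $m\ge2$,
\[
\frac{\|u_m-u_\infty\|_{L^\infty(\Omega)}}{\|u_\infty\|_{L^\infty(\Omega)}}\le C(n)\Big(\frac n{2n+2}\Big)^m,\qquad
0\le\frac{R_m}{\lambda^n}-1\le C(n)\Big(\frac n{2n+2}\Big)^{2m}.
\]
\end{enumerate}
\end{thm}

In the plane, for example, the errors in the eigenfunction and in the eigenvalue are $O(3^{-m})$ and $O(9^{-m})$. By Theorem \ref{thmB}(ii), there is no domain on which either rate can be improved.

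Let us describe the proofs. We use the monotonicity of $\int|u_m||w|^k$, found by Le \cite{Le20,Le}, and an energy monotonicity that goes back to \cite{AK}. To these we add a stability estimate for the Hessian Poincar\'e inequality $R_k\ge\lambda^k$ of \cite{Tso,W1}. Below, $\|\cdot\|_p$ is the norm of $L^p(\Omega)$.

\begin{prop}[Quantitative Hessian Poincar\'e inequality]\label{propD}
Let $u\in\cK$ satisfy $S_k(D^2u)\in C(\Ob)$. Then
\[
\frac{R_k(u)}{\lambda^k}\ge1+\kappa\left(1-\frac{\int_\Omega|u||w|^k}{\|u\|_{k+1}\|w\|_{k+1}^k}\right),\qquad\text{where }\kappa=\frac{4k}{(k+1)^2}\Big(\frac1\theta-1\Big).
\]
\end{prop}

This estimate implies that inverting $S_k$ contracts the deficit in H\"older's inequality by a fixed factor. To find the exact rate we must linearize the iteration, although \eqref{LEVP} may degenerate at a rough boundary. We avoid boundary estimates by observing that the nonlinear remainder is nonnegative and that its integral against $|w|^k$ is at most the same deficit, which is quadratically small. Theorem \ref{thmC} rests on explicit solutions of \eqref{LEVP} and on the equality case in an inequality of Nguyen \cite{Ng}.

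Section \ref{secDir} solves the Dirichlet problem and constructs a smooth eigenfunction. Section \ref{secLin} studies \eqref{LEVP} and contains the proofs of Proposition \ref{propD} and Theorem \ref{thmA}. Theorems \ref{thmB} and \ref{thmC} are proved in Sections \ref{secConv} and \ref{secMA}.

\section{The Dirichlet problem on $k$-hyperconvex domains}\label{secDir}
In this section, we construct the inverse of $S_k$ and one smooth eigenfunction. We use the following known results; see also the survey \cite{W2}.

\begin{enumerate}
\item[(H1)] \cite{Ga,Re} The cone $\Gamma_k$ is convex and $S_k^{1/k}$ is concave on it. For $A,M\in\Gamma_k$, we have $S_k'(A)>0$ and
\[
\tfrac1k\tr(S_k'(A)M)\ge S_k(A)^{\frac{k-1}k}S_k(M)^{\frac1k}.
\]
The symmetric $k$-linear form that polarizes $S_k$ is nonnegative when all its arguments lie in $\overline{\Gamma_k}$. For $u\in C^3$, the matrix $S_k'(D^2u)$ is divergence-free.
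\item[(H2)] \cite{TW1} Hessian measures are weakly continuous under locally uniform convergence. If $U$ is bounded and open, $u,v\in C(\overline U)$ are $k$-convex, $S_k(D^2u)\ge S_k(D^2v)$ in $U$, and $u\le v$ on $\p U$, then $u\le v$ in $U$.
\item[(H3)] \cite{CNS,W1} Let $U$ be a smooth bounded uniformly $(k-1)$-convex domain. For positive $F\in C^\infty(\overline U)$, the equation $S_k(D^2u)=F$ has a $k$-admissible solution $u\in C^\infty(\overline U)$ vanishing on $\p U$. Moreover, \eqref{EVP} on $U$ has a $k$-admissible solution in $C^\infty(U)\cap C^{1,1}(\overline U)$ for some $\lambda>0$.
\item[(H4)] \cite{CW} Let $u\in C^4(U)$ be a $k$-admissible solution of $S_k(D^2u)=\Lambda^k|u|^k$, with $-1\le u<0$ and $M^{-1}\le\Lambda\le M$. Then $|Du(x)|\le C(n,k,M,\dist(x,\p U))$. If $U'=\{u<-s\}\Subset U$ with $s>0$, then $(-s-u)^4|D^2u|\le C$ in $U'$, where $C$ depends only on $n,k,M,s$, $\diam U$ and $\sup_{U'}|Du|$.
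\item[(H5)] \cite{Tr,La} The $k$-convex functions with $|u|\le M$ and $S_k(D^2u)\le M$ satisfy a uniform interior H\"older estimate.
\end{enumerate}

From now on, $\Omega$ is a bounded $k$-hyperconvex domain, and we fix $\varrho\in\cK$.

\begin{lem}\label{exh}
$\Omega$ is the union of smooth uniformly $(k-1)$-convex domains $\Omega_1\Subset\Omega_2\Subset\cdots$.
\end{lem}
\begin{proof}
Let $E\subset\Omega$ be compact and connected, and choose $\delta>0$ with $\varrho<-4\delta$ on $E$. Mollifying $\varrho$ and adding a small multiple of $|x|^2$, we obtain a smooth $k$-admissible function $\tilde\varrho$ near $\{\varrho\le-\delta\}$ with $|\tilde\varrho-\varrho|<\delta$. Let $s\in(-3\delta,-2\delta)$ be a regular value of $\tilde\varrho$. The component of $\{\varrho<-\delta,\ \tilde\varrho<s\}$ containing $E$ is smooth and relatively compact in $\Omega$. The second fundamental form of its boundary is a positive multiple of the restriction of $D^2\tilde\varrho$ to the tangent hyperplane, so it lies in $\Gamma_{k-1}$.
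\end{proof}

Let $\cC$ be the cone of nonnegative functions in $C(\Ob)$. For a smooth positive $h$, let $-G_jh$ be the solution given by (H3) of $S_k(D^2u)=h^k$ in $\Omega_j$, extended by zero. By (H1) and (H2), the map $G_j$ is order preserving, positively homogeneous and subadditive. Hence $\|G_jh-G_jh'\|_\infty\le\|h-h'\|_\infty\|G_j1\|_\infty$. Therefore $G_j$ extends continuously to $\cC$, keeps these properties, and solves the same problem weakly.

\begin{lem}\label{Glem}
For $h\in\cC$, the functions $G_jh$ increase uniformly to a function $Gh\in\cC$. The function $-Gh$ is the unique $k$-convex solution in $C(\Ob)$ of $S_k(D^2u)=h^k$ with $u=0$ on $\p\Omega$. The map $G$ is order preserving and positively homogeneous, and
\begin{equation}\label{Gest}
|Gh-Gh'|\le G|h-h'|,\qquad \|Gh\|_\infty\le C(n)\diam(\Omega)\,\|h\|_n .
\end{equation}
\end{lem}
\begin{proof}
The first inequality holds for $G_j$ because $h\le h'+|h-h'|$. At points where $D^2u\ge0$, Maclaurin's inequality gives $(\det D^2u)^{1/n}\le S_k(D^2u)^{1/k}$. So the second inequality holds for $G_j$ by Aleksandrov's maximum principle, first for smooth positive $h$ and then on $\cC$.

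For $i>j$, (H2) gives
\[
0\le G_ih-G_jh\le\|h\|_\infty\,\sup_i\sup_{\Omega\setminus\Omega_j}G_i1 .
\]
It remains to show that the right side tends to $0$ as $j\to\infty$. We use a splitting argument like the one for the complex Monge--Amp\`ere equation in \cite{Bl}. Given $\delta>0$, choose $\chi\in C_c(\Omega)$ with $0\le\chi\le1$ and $\|1-\chi\|_n\le\delta$. The functions $G_i\chi$ are uniformly bounded, so $G_i\chi\le N|\varrho|$ on $\supp\chi$, with $N$ independent of $i$. By (H2) in $\Omega_i\setminus\supp\chi$, this inequality holds everywhere. Thus
\[
G_i1\le G_i\chi+G_i(1-\chi)\le N|\varrho|+C\delta,
\]
which proves the uniform convergence. The other assertions follow by passing to the limit and using (H2).
\end{proof}

In particular, the scheme \eqref{scheme} is well defined.

\begin{lem}\label{exist}
For some $\lambda>0$, problem \eqref{EVP} has a solution that is smooth and $k$-admissible in $\Omega$.
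\end{lem}
\begin{proof}
Let $(\Lambda_j,-\phi_j)$ be the eigenpair of $\Omega_j$ from (H3), with $\max\phi_j=1$ and $\phi_j$ extended by zero. Then $\phi_j=\Lambda_jG_j\phi_j$. For $j\ge2$, let $s=\max_{\Omega_1}\phi_1/\phi_j$. Then
\begin{equation}\label{mono}
\phi_1=\Lambda_1G_1\phi_1\le s\Lambda_1G_j\phi_j=s(\Lambda_1/\Lambda_j)\phi_j ,
\end{equation}
so $\Lambda_j\le\Lambda_1$. Also $\phi_j\le\Lambda_jG1$, which gives $\Lambda_j\ge\|G1\|_\infty^{-1}$ and $\phi_j\le\Lambda_1G1$. By the last bound and the gradient estimate in (H4), along a subsequence $\Lambda_j\to\lambda>0$ and $-\phi_j\to w$ uniformly on $\Ob$. By (H2), the pair $(\lambda,w)$ solves \eqref{EVP}.

Fix $s>0$. The sets $\{\phi_j>s\}$ lie in the compact subset $\{\Lambda_1G1\ge s\}$ of $\Omega$. Hence, by (H4), the matrices $-D^2\phi_j$ stay in a compact subset of $\Gamma_k$ on $\{w<-3s\}$ for large $j$. The Evans--Krylov and Schauder estimates show that $w$ is smooth and $k$-admissible there.
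\end{proof}

\section{The linearized operator and a quantitative Poincar\'e inequality}\label{secLin}
In this section, we prove Proposition \ref{propD} and Theorem \ref{thmA}. Fix the pair $(\lambda,w)$ of Lemma \ref{exist}, normalized by $\|w\|_{k+1}=1$. Set
\[
\phi=-w,\qquad T=\lambda G,\qquad B=\tfrac1kS_k'(D^2w),\qquad Lv=-\tr(BD^2v)=-\dv(BDv).
\]
Then $T\phi=\phi$ and $L\phi=\lambda^k\phi^k$. The operator $L$ has smooth coefficients and is locally uniformly elliptic.

Let $H=L^2(\Omega,\phi^{k-1}dx)$, with inner product $\langle\cdot,\cdot\rangle$, so that $\|\phi\|_H=1$. Define
\[
\ell(f)=\langle f,\phi\rangle=\int_\Omega f\phi^k,\qquad Qf=f-\ell(f)\phi,\qquad \cD(f)=\|f\|_{k+1}-\ell(f).
\]
By H\"older's inequality, $\|f\|_H\le\|f\|_{k+1}$ and $\cD(f)\ge0$. For $f\in\cC$, we have $\cD(f)=0$ only if $f$ is a multiple of $\phi$.

For $g\in H$, let $P_jg\in W^{1,2}_0(\Omega_j)$ solve $LP_jg=\lambda^k\phi^{k-1}g$ in $\Omega_j$, and extend it by zero. The operator $P_j$ on $H$ is compact, self-adjoint, positive semidefinite and order preserving.

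\begin{lem}\label{Plem}
The operators $P_j$ converge to an operator $P$ in operator norm, both on $H$ and on $L^\infty(\Omega)$. Moreover:
\begin{enumerate}
\item[(i)] $0\le Ph\le Th$ for all $h\in\cC$.
\item[(ii)] $P$ is compact and positive definite. Its largest eigenvalue is $1$, and the corresponding eigenspace is $\R\phi$.
\item[(iii)] A nonzero function $\psi$ solves \eqref{LEVP} if and only if $\psi\in H$ and $\psi=\mu\lambda^{-k}P\psi$.
\end{enumerate}
In particular, $\mu_1=\lambda^k$, the second eigenvalue of $P$ is $\theta\in(0,1)$, and $\cE=\ker(P-\theta)$.
\end{lem}
\begin{proof}
For smooth positive $h$, (H1) gives $L(\lambda G_jh)\ge\lambda^k\phi^{k-1}h$ in $\Omega_j$. Hence $P_jh\le\lambda G_jh\le Th$, and this extends to $\cC$ by continuity.

For $i>j$, the maximum principle shows that $P_i-P_j$ is order preserving and that
\[
(P_i-P_j)1\le\beta_j:=\sup_{\Omega\setminus\Omega_j}T1 .
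\]
So $P_i-P_j$ has norm at most $\beta_j$ on $L^\infty$. By symmetry and interpolation, the same holds on $H$. Since $\beta_j\to0$, we obtain the convergence, the compactness of $P$, and (i).

We have $LPg=\lambda^k\phi^{k-1}g$ in the sense of distributions, so $P$ is injective. Also $P\phi=\phi$, because $0\le\phi-P_j\phi\le\sup_{\Omega\setminus\Omega_j}\phi$. By the strong maximum principle, $Pg>0$ whenever $g\ge0$ is nonzero. The Perron--Frobenius theorem now shows that $\|P\|$ is a simple eigenvalue with a positive eigenfunction. That eigenfunction is not orthogonal to $\phi$, which proves (ii).

Let $P\psi=\sigma\psi$ with $\sigma>0$. By interior regularity, $\psi$ is smooth and solves the equation in \eqref{LEVP} with $\mu=\lambda^k/\sigma$. In particular, $P_j\psi$ is bounded. If $\beta_j<\sigma$, then $\psi=(\sigma-(P-P_j))^{-1}P_j\psi$ is bounded too, by the Neumann series. Thus $|\psi|\le C\,T1$, and $\psi$ vanishes continuously on $\p\Omega$. Conversely, if $\psi$ solves \eqref{LEVP}, the maximum principle gives $|\psi-\mu\lambda^{-k}P_j\psi|\le\sup_{\Omega\setminus\Omega_j}|\psi|\to0$.
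\end{proof}

Let $z\in C^1(\overline{\Omega_j})$ vanish on $\p\Omega_j$, and put $\eta=\phi z$, extended by zero. Integration by parts gives
\begin{equation}\label{ground}
\int_{\Omega_j}\phi^2BDz\cdot Dz=\int_{\Omega_j}BD\eta\cdot D\eta-\lambda^k\|\eta\|_H^2 .
\end{equation}
For $g\in H$ and $i\ge j$, the energy of $\eta-P_ig$ is nonnegative. Hence
\[
\int_{\Omega_j}BD\eta\cdot D\eta\ge\lambda^k\big(2\langle\eta,g\rangle-\langle P_ig,g\rangle\big).
\]
Letting $i\to\infty$ and taking $g=\ell(\eta)\phi+\theta^{-1}Q\eta$, we obtain
\begin{equation}\label{gap}
\int_{\Omega_j}\phi^2BDz\cdot Dz\ge\lambda^k(\theta^{-1}-1)\|Q\eta\|_H^2 .
\end{equation}

\begin{proof}[Proof of Proposition \ref{propD}]
Write $S_k(D^2u)=\lambda^kh^k$, so that $h\in\cC$ and $f=-u=Th$. The assertion is
\begin{equation}\label{stab}
\int_\Omega fh^k\ge\|f\|_{k+1}^{k+1}+\kappa\|f\|_{k+1}^k\cD(f).
\end{equation}
Both sides are continuous under uniform convergence of $f$ and $h$. It therefore suffices to prove \eqref{stab} when $h$ is smooth and positive and $f=-u=\lambda G_jh$. All integrals below are over $\Omega_j$.

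Let $M_i$ be the polarized form of $S_k$ evaluated at $k-i$ copies of $D^2u$ and $i$ copies of $D^2w$. For $0\le i\le k-1$, define the symmetric matrix $B_i$ by requiring that $\tr(B_iA)$ be the polarized form evaluated at $A$, at $k-1-i$ copies of $D^2u$, and at $i$ copies of $D^2w$. Then
\[
M_i=\tr(B_iD^2u),\qquad M_{i+1}=\tr(B_iD^2w),\qquad B_{k-1}=B .
\]
Since $\xi\otimes\xi\in\overline{\Gamma_k}$ for all $\xi\in\R^n$, (H1) gives $B_i\ge0$. Expanding $S_k'(D^2(su+w))$ in powers of $s$ shows that $B_i$ is divergence-free.

Put $t=f/\phi$, which is smooth on $\overline{\Omega_j}$ and vanishes on $\p\Omega_j$. Then $\phi M_i-fM_{i+1}=-\dv(\phi^2B_iDt)$. Multiplying by $t^{i+1}$ and integrating, we get
\[
\int ft^iM_i-\int ft^{i+1}M_{i+1}=(i+1)\int t^i\phi^2B_iDt\cdot Dt .
\]
We sum over $i$ and use $M_0=\lambda^kh^k$ and $M_k=\lambda^k\phi^k$. This gives the Picone type identity
\[
\lambda^k\Big(\int fh^k-\int f^{k+1}\Big)=\sum_{i=0}^{k-1}(i+1)\int t^i\phi^2B_iDt\cdot Dt .
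\]
With $z=t^{(k+1)/2}$, the last term of the sum equals $\frac{4k}{(k+1)^2}\int\phi^2BDz\cdot Dz$. Discarding the other terms and applying \eqref{gap}, we find
\[
\int fh^k-\int f^{k+1}\ge\kappa\|Q(\phi z)\|_H^2=\kappa\Big(\int f^{k+1}-\Big(\int(f\phi)^{\frac{k+1}2}\Big)^2\Big).
\]
Finally, $\big(\int(f\phi)^{(k+1)/2}\big)^2\le\int f\phi^k\int f^k\phi\le\ell(f)\|f\|_{k+1}^k$. This proves \eqref{stab}.
\end{proof}

\begin{cor}\label{contr}
Let $h\in\cC\setminus\{0\}$, $f=Th$ and $\rho=R_k(-f)^{1/k}/\lambda$. Put $q=(1+\kappa)^{-1/k}<1$. Then
\begin{gather}
\ell(h)\le\ell(f)\le\|f\|_{k+1}\le\rho\|f\|_{k+1}\le\|h\|_{k+1},\label{chain}\\
(\rho-1)\|f\|_{k+1}\ge(q^{-1}-1)\cD(f),\qquad\cD(f)\le q\,\cD(h).\label{Dcontr}
\end{gather}
\end{cor}
\begin{proof}
By Lemma \ref{Plem}, $\ell(f)\ge\ell(Ph)=\ell(h)$. By H\"older's inequality,
\[
\rho^k\|f\|_{k+1}^{k+1}=\int_\Omega fh^k\le\|f\|_{k+1}\|h\|_{k+1}^k .
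\]
With $d=\cD(f)/\|f\|_{k+1}\in[0,1]$, \eqref{stab} and concavity give $\rho\ge(1+\kappa d)^{1/k}\ge1+(q^{-1}-1)d$. This proves \eqref{chain} and the first inequality in \eqref{Dcontr}. For the second, note that $\cD(h)\ge\rho\|f\|_{k+1}-\ell(f)\ge q^{-1}\cD(f)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
(i) Let $(\lambda',-h)$ be any solution of \eqref{EVP}. Then $Th=(\lambda/\lambda')h$. By \eqref{chain}, the ratio $\lambda/\lambda'$ is both at least $1$ and at most $1$. So $Th=h$, and \eqref{Dcontr} gives $\cD(h)=0$. Hence $h$ is a multiple of $\phi$.

(ii) We argue along the lines of \cite{Lions,Le}. For $A\in V_k$, the choice $v=\phi$ shows that $\lambda_1^A\ge\lambda$. By (H1), the field $A=(\lambda\phi)^{1-k}B$ belongs to $V_k$. For this $A$, suppose that $v>0$ and $-\tr(AD^2v)\ge\mu v$ with $\mu>0$. The maximum principle gives $\lambda v\ge\mu P_jv$ in $\Omega_j$. Pairing with the positive principal eigenfunction of $P_j$, we get $\mu\|P_j\|\le\lambda$. Since $\|P_j\|\to1$, it follows that $\lambda_1^A\le\lambda$.
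\end{proof}

\begin{rem}
Theorem \ref{thmA}(i) also covers upper semicontinuous $k$-convex solutions $u$, in the sense of \cite{TW2}, that tend to $0$ at $\p\Omega$. For $k>n/2$, they are automatically continuous. For $k\le n/2$, Labutin's estimate \cite{La} gives, when $B_{3s}(x)\subset\Omega$,
\[
|u(x)|\le C\int_0^{2s}\Big(r^{-n}\int_{B_r(x)}|u|^k\Big)^{1/k}r\,dr+C\inf_{B_s(x)}|u| .
\]
By the inequalities of Minkowski and Young, $u\in L^p_{loc}$ with $p\ge k$ then implies $u\in L^{\tilde p}_{loc}$ whenever $0\le1/p-1/\tilde p<2/n$. Starting from $p=k$, we find that $u$ is locally bounded. It is then continuous by the H\"older regularity theorem of \cite{La}.
\end{rem}

\section{Convergence to the $k$-Hessian eigenfunction}\label{secConv}
In this section, we prove Theorem \ref{thmB}. We keep track of the constants for use in Theorem \ref{thmC}. Fix a function $\omega$ with $\omega(0+)=0$ and $|\{x\in\Omega:\phi(x)\le s\}|\le\omega(s)$. A constant is called \emph{structural} if it depends only on $n,k,\theta,\omega$, on the number $M$ below, and on upper bounds for $\lambda$, $\diam\Omega$ and $\|\phi\|_\infty$. Put $\gamma=\frac{k-1}{2k}$.

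\begin{lem}\label{keylem}
The following hold with structural constants, where $C_\delta$ also depends on $\delta$.
\begin{enumerate}
\item[(i)] For $\delta>0$, $c\ge0$ and $h\in\cC$,
\[
\|Th-c\phi\|_\infty\le\delta\|h-c\phi\|_\infty+C_\delta\|h-c\phi\|_H .
\]
\item[(ii)] If $h\in\cC$, $\|h\|_\infty\le M$ and $\ell(h)\ge1/M$, then
\[
C^{-1}\|Qh\|_H^2\le\cD(h)\le C\|Qh\|_\infty^2,\qquad\|Th-Ph\|_H\le C\|Qh\|_\infty^{1+\gamma}.
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $v=h-c\phi$. By \eqref{Gest} and $T\phi=\phi$, we have $\|Th-c\phi\|_\infty\le C\|v\|_n$. Splitting $\Omega$ at the level $\phi=s$ gives
\[
\|v\|_n\le\omega(s)^{1/n}\|v\|_\infty+s^{(1-k)/n}\|v\|_\infty^{1-2/n}\|v\|_H^{2/n}.
\]
Choose $s$ small and apply Young's inequality.

(ii) Let $c=\ell(h)$ and $g=Qh$. From $s^{k+1}-(k+1)s+k=(s-1)^2\sum_{i=0}^{k-1}(i+1)s^{k-1-i}$, we get
\[
\|h\|_{k+1}^{k+1}-c^{k+1}=\int_\Omega g^2\sum_{i=0}^{k-1}(i+1)(c\phi)^ih^{k-1-i}.
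\]
This implies both bounds on $\cD(h)$. Now let $r=Th-Ph$. By Lemma \ref{Plem} and \eqref{chain},
\[
r\ge0,\qquad\ell(r)=\ell(Th)-\ell(h)\le\cD(h)\le C\|g\|_\infty^2 .
\]
Also $r=(Th-c\phi)-Pg\le2\|g\|_\infty T1$. H\"older's inequality therefore yields
\[
\|r\|_H^2=\int_\Omega(r\phi^k)^{\frac{k-1}k}r^{\frac{k+1}k}\le\ell(r)^{\frac{k-1}k}\|r\|_{k+1}^{\frac{k+1}k}\le C\|g\|_\infty^{3-\frac1k},
\]
and $3-\frac1k=2(1+\gamma)$.
\end{proof}

The next lemma upgrades convergence in $H$ to smooth convergence in the interior.

\begin{lem}\label{intlem}
Suppose that the solutions $u_m$ of \eqref{scheme} converge uniformly to a solution $u_\infty$ of \eqref{EVP}, that $R_m\to\lambda^k$, and that $a_m\to0$. Let $\tau_m$ be one of the sequences $1$, $\theta^m$, $1/m$, and assume that
\[
\|u_m-u_\infty\|_H+|R_m-\lambda^k|+a_m=O(\tau_m).
\]
Then $\|u_m-u_\infty\|_{C^l(\overline U)}=O(\tau_m)$ as $m\to\infty$, for every $l$ and every $U\Subset\Omega$.
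\end{lem}
\begin{proof}
All bounds below hold on a given compact set for sufficiently large $m$. Put $v_m=u_m-u_\infty$. By (H5) and interpolation, $v_m\to0$ in $C^\alpha_{loc}$ for some $\alpha\in(0,1)$. Hence $S_k(D^2u_m)^{1/k}\to\lambda|u_\infty|$ in $C^\alpha_{loc}$.

We use Fan's extension \cite[Theorem 1.7]{Fan} of Savin's small perturbation theorem \cite{Sa}, in the following form. Let $F(A,x)$ be degenerate elliptic with $F(0,x)=0$, and let it be smooth and uniformly elliptic for $|A|\le s_0$. There are $\delta,C>0$, depending only on $n,\alpha,s_0$, the ellipticity constants and the modulus of continuity of $D_AF$, with this property. If $[F(A,\cdot)]_{C^\alpha(B_1)}\le\delta$ for $|A|\le s_0$, and if $v$ is a viscosity solution of $F(D^2v,x)=g$ in $B_1$ with $\|v\|_{L^\infty(B_1)}\le\delta$ and $\|g\|_{C^\alpha(B_1)}\le\delta$, then $\|v\|_{C^{2,\alpha}(B_{1/2})}\le C$.

Let $\Phi=S_k^{1/k}$ on $\Gamma_k$ and $\Phi=0$ elsewhere. This function is continuous and degenerate elliptic. By construction, $u_m$ is a uniform limit of classical solutions with uniformly convergent right sides. So it is a viscosity solution of $\Phi(D^2u_m)=S_k(D^2u_m)^{1/k}$. Given $x_0\in\Omega$, apply the theorem to
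\[
F(A,x)=\Phi\big(A+D^2u_\infty(x_0+sx)\big)-\Phi\big(D^2u_\infty(x_0+sx)\big),\qquad v(x)=s^{-2}v_m(x_0+sx),
\]
taking first $s$ small and then $m$ large. We find that $u_m$ is bounded in $C^{2,\alpha}_{loc}$, and therefore $v_m\to0$ in $C^2_{loc}$. Differentiating \eqref{scheme} and applying the Schauder estimates inductively, we see that $u_m$ is bounded in $C^{l,\alpha}_{loc}$ for each $l$.

Subtracting \eqref{EVP} from \eqref{scheme} gives
\[
\tr(A_mD^2v_{m+1})=b_mv_m+(R_m-\lambda^k)|u_m|^k+a_m,
\]
where
\[
A_m=\int_0^1S_k'(D^2u_\infty+tD^2v_{m+1})\,dt,\qquad b_m=-\lambda^k\sum_{i=0}^{k-1}|u_m|^i|u_\infty|^{k-1-i}.
\]
These coefficients are bounded in each $C^l_{loc}$, and $A_m$ is locally uniformly elliptic. Since $\tau_m/\tau_{m+1}$ is bounded, the interior $L^2$ theory improves a bound $v_m=O(\tau_m)$ in $W^{l,2}_{loc}$ to the same bound in $W^{l+2,2}_{loc}$. Start from $l=0$ and conclude by the Sobolev embedding.
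\end{proof}

We now treat the iterates of $T$ itself. Let $\Pi$ be the orthogonal projection of $H$ onto $\cE$.

\begin{prop}\label{pure}
Let $F_0\in\cC$ satisfy $\ell(F_0)=1$ and $\|F_0\|_\infty\le M$. Put $F_m=T^mF_0$, $g_m=QF_m$ and $\e_m=\|g_m\|_\infty$. Then $\theta^{-m}g_m$ converges in $H$ to some $\psi_0\in\cE$, and, with a structural constant $C$,
\[
\|F_m\|_\infty\le C,\qquad\e_m\le C\theta^m\e_0,\qquad\|\psi_0-\Pi g_0\|_H\le C\e_0^{1+\gamma}.
\]
\end{prop}
\begin{proof}
By \eqref{chain}, $1\le\ell(F_m)\le\|F_m\|_H\le\|F_0\|_{k+1}\le C$. Lemma \ref{keylem}(i), with $c=0$ and $\delta=1/2$, then gives $\|F_m\|_\infty\le C$. So Lemma \ref{keylem}(ii) applies to every $F_m$.

We have $g_{m+1}=Q(TF_m-\ell(F_m)\phi)$, and $Q$ is bounded on $L^\infty$. Hence Lemma \ref{keylem}(i) yields
\begin{equation}\label{rec1}
\e_{m+1}\le\tfrac\theta2\e_m+C\|g_m\|_H .
\end{equation}
With $r_m=TF_m-PF_m$, we also have
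\begin{equation}\label{rec2}
g_{m+1}=Pg_m+Qr_m,\qquad\|Pg_m\|_H\le\theta\|g_m\|_H,\qquad\|r_m\|_H\le C\e_m^{1+\gamma}.
\end{equation}
By \eqref{Dcontr}, $\|g_m\|_H^2\le C\cD(F_m)\le Cq^m$. Thus \eqref{rec1} gives the preliminary rate $\e_m\le C\sigma^m$, where $\sigma=\max(\sqrt q,\theta)<1$.

Let $X_m=\e_0+\max_{i\le m}\theta^{-i}\|g_i\|_H$. Iterating \eqref{rec1}, we get $\theta^{-m}\e_m\le CX_m$. Then \eqref{rec2} gives
\[
X_{m+1}\le X_m+C\e_m^\gamma\,\theta^{-m}\e_m\le(1+C\sigma^{\gamma m})X_m .
\]
Hence $X_m\le CX_0\le C\e_0$, and so $\e_m\le C\theta^m\e_0$. It follows that $\sum_i\theta^{-i-1}\|r_i\|_H\le C\e_0^{1+\gamma}$. By \eqref{rec2},
\[
\theta^{-m}g_m=(P/\theta)^mg_0+\sum_{i<m}(P/\theta)^{m-1-i}\,\theta^{-i-1}Qr_i .
\]
On $\phi^\perp$ we have $0\le P/\theta\le1$, so $(P/\theta)^m\to\Pi$ strongly there. Therefore $\theta^{-m}g_m$ converges to $\psi_0=\Pi g_0+\sum_i\theta^{-i-1}\Pi r_i$.
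\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put
\[
f_m=|u_m|,\quad c_m=\ell(f_m),\quad\rho_m=R_m^{1/k}/\lambda,\quad\tilde a_m=\lambda^{-k}a_m,\quad h_m=(\rho_m^kf_m^k+\tilde a_m)^{1/k}.
\]
The scheme becomes $f_{m+1}=Th_m$. By \eqref{chain}, $\rho_m\ge1$ for $m\ge1$.

(i) Let $E_m=\rho_m\|f_m\|_{k+1}$. By \eqref{chain} and Minkowski's inequality in $L^{(k+1)/k}$,
\[
E_{m+1}^k\le\|h_m\|_{k+1}^k\le E_m^k+Ca_m,\qquad\rho_mc_m\le\ell(h_m)\le c_{m+1}\le E_{m+1}.
\]
So $E_m$ is bounded, and $(c_m)_{m\ge1}$ increases to some $c\in(0,\infty)$. It follows that $\rho_m\to1$. By \eqref{Dcontr}, $\cD(f_m)\to0$.

Note that $0\le h_m-\rho_mf_m\le\tilde a_m^{1/k}\to0$. Lemma \ref{keylem}(i) gives $\|f_{m+1}\|_\infty\le\frac12\|f_m\|_\infty+C$ for large $m$, so the $f_m$ are uniformly bounded. By Lemma \ref{keylem}(ii), $f_m\to c\phi$ in $H$, and hence $h_m\to c\phi$ in $H$. Applying Lemma \ref{keylem}(i) again, we obtain $\limsup\|f_m-c\phi\|_\infty\le C\delta$ for every $\delta>0$. Thus $u_m\to u_\infty=cw$ uniformly. Lemma \ref{intlem} with $\tau_m=1$ and interpolation give the convergence in $C^\infty_{loc}$.

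(ii) Apply Proposition \ref{pure} to $F_0=f_0/c_0$, with $M=\|F_0\|_\infty$. By homogeneity, $f_m=\pi_mF_m$, where $\pi_m=c_0\prod_{i<m}\rho_i$. Since $R_k$ is invariant under scaling, \eqref{chain} and Lemma \ref{keylem}(ii) give, for $m\ge1$,
\[
1\le\rho_m\le\frac{\|F_{m-1}\|_{k+1}}{\ell(F_{m-1})}\le1+\cD(F_{m-1})\le1+C\theta^{2m}.
\]
Hence $\pi_m$ has a limit $\pi_\infty$, and $0\le1-\pi_m/\pi_\infty\le C\theta^{2m}$ for $m\ge1$. By \eqref{chain}, $\ell(F_m)$ increases to a limit $c_*\ge1$, and $c_*-\ell(F_m)\le\cD(F_m)\le C\theta^{2m}$. Consequently $u_\infty=\pi_\infty c_*w$ and
\[
\|u_m-u_\infty+\pi_\infty g_m\|_\infty\le C\pi_\infty\theta^{2m}.
\]
Since $\|w\|_\infty\ge|\Omega|^{-1/(k+1)}$, we have proved that, with a structural constant,
\begin{equation}\label{unif}
\|u_m-u_\infty\|_\infty\le C\theta^m\|u_\infty\|_\infty,\qquad0\le R_m\lambda^{-k}-1\le C\theta^{2m}\qquad(m\ge1).
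\end{equation}
Moreover, $\theta^{-m}(u_m-u_\infty)\to\psi:=-\pi_\infty\psi_0$ in $H$. By Lemma \ref{intlem} and interpolation, this convergence holds in $C^\infty_{loc}$. It is also uniform on $\Ob$, because $T1$ vanishes on $\p\Omega$ and, by \eqref{Gest},
\[
|u_{m+1}-u_\infty|\le\|h_m+u_\infty\|_\infty\,T1\le C\theta^m\,T1 .
\]

To prove optimality, choose $\zeta\in C_c^\infty(\Omega)$ with $\Pi\zeta\ne0$, and let $u_0=w-t\zeta$. For small $t>0$, this function is smooth and $k$-admissible, and it lies in $\cK$. Proposition \ref{pure} gives $\psi_0=t\Pi\zeta+O(t^{1+\gamma})$, which is nonzero for small $t$. Finally, by \eqref{Dcontr} and Lemma \ref{keylem}(ii),
\[
\rho_m-1\ge C^{-1}\cD(F_m)\ge C^{-1}\|g_m\|_H^2 .
\]
Hence $\liminf\theta^{-2m}(\rho_m-1)>0$ whenever $\psi_0\ne0$.

(iii) By (i), both $f_m$ and $h_m$ converge uniformly to $c\phi$. Set $\nu=k^{-1}c^{1-k}\int_\Omega\phi$. By convexity of $s\mapsto s^{1+1/k}$,
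\[
\|h_m\|_{k+1}^{k+1}-E_m^{k+1}\le\tfrac{k+1}k\,\tilde a_m\int_\Omega h_m .
\]
The left side is at least $(k+1)E_m^k(\|h_m\|_{k+1}-E_m)$, and $E_m\to c$. Therefore
\begin{equation}\label{up}
\|h_m\|_{k+1}\le\rho_m\|f_m\|_{k+1}+(\nu+o(1))\tilde a_m .
\end{equation}
On the other hand, $h_m-\rho_mf_m\ge\tilde a_m/(kh_m^{k-1})$. So Fatou's lemma gives
\begin{equation}\label{low}
\ell(h_m)\ge\rho_mc_m+(\nu+o(1))\tilde a_m .
\end{equation}
Subtracting \eqref{low} from \eqref{up} and using \eqref{Dcontr}, we obtain
\[
q^{-1}\cD(f_{m+1})\le\cD(h_m)\le\rho_m\cD(f_m)+o(a_m).
\]
Since $q\rho_m\to q<1$ and $a_{m+1}/a_m\to1$, both $\cD(f_m)$ and $\cD(h_m)$ are $o(a_m)$. Then \eqref{chain} gives $\rho_{m+1}-1\le\cD(h_m)/\ell(h_m)=o(a_m)$, which is the claim about $R_m$.

As $\ell(h_m)\le c_{m+1}\le\|h_m\|_{k+1}$, the bounds \eqref{up} and \eqref{low} now show that $c_{m+1}-c_m=(\nu+o(1))\tilde a_m$. Hence $m(c-c_m)\to\nu\lambda^{-k}$. Also $\|Qf_m\|_H=o(1/m)$ by Lemma \ref{keylem}(ii). Thus
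\[
m(u_m-u_\infty)=m(c-c_m)\phi-mQf_m\to\nu\lambda^{-k}\phi\quad\text{in }H .
\]
Since $u_\infty=-c\phi$, this is the stated limit. Lemma \ref{intlem} with $\tau_m=1/m$ and interpolation complete the proof.
\end{proof}

\section{The second eigenvalue of the linearized Monge--Amp\`ere operator}\label{secMA}
In this section, we prove Theorem \ref{thmC}. Let $k=n$, and write $(w^{ij})=(D^2w)^{-1}$, with summation over repeated indices. Then $B=n^{-1}\lambda^n\phi^n(w^{ij})$, and \eqref{LEVP} becomes
\begin{equation}\label{LMA}
-\phi\,w^{ij}\psi_{ij}=n\lambda^{-n}\mu\,\psi .
\end{equation}

The inequality in the next lemma is the dimensional Brascamp--Lieb inequality of Nguyen \cite[Theorem 9]{Ng}. We need its equality case on a nonsmooth domain, so we include a proof by the usual $L^2$ duality method. Klartag \cite{Kl} similarly reads the classical Brascamp--Lieb inequality as a sharp Poincar\'e inequality for a Hessian metric.

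\begin{lem}\label{BL}
Let $p>1$, and let $z\in C^\infty(\Omega)$ satisfy $\int_\Omega z^2\phi^{p-1}<\infty$ and $\int_\Omega z\phi^{p-1}=0$. Then
\[
p\int_\Omega z^2\phi^{p-1}\le\int_\Omega\phi^p\,w^{ij}z_iz_j .
\]
If equality holds, then $z=\xi\cdot Dw+\mathrm{const}$ for some $\xi\in\R^n$.
\end{lem}
\begin{proof}
For small $t>0$, the set $U=\{\phi>t\}$ is smooth and convex. Let $\tilde z$ be $z$ minus its mean over $U$ with respect to $\phi^{p-1}dx$. Solve the Neumann problem
\[
-\dv(\phi^pDy)=\tilde z\,\phi^{p-1}\ \text{ in }U,\qquad Dy\cdot\mathbf n=0\ \text{ on }\p U,
\]
where $\mathbf n$ is the outer unit normal. Put $X=Dy$. Then $-\tilde z=\phi\dv X+pX\cdot D\phi$ and $\int_U\tilde z^2\phi^{p-1}=\int_U\phi^pX\cdot Dz$. Define
\[
Y=p\phi^p(X\cdot D\phi)X+\tfrac p{p+1}\phi^{p+1}\big((\dv X)X-(X\cdot D)X\big).
\]
Direct differentiation, using the symmetry of $DX$, gives
\begin{align*}
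\dv Y={}&p^2\phi^{p-1}(X\cdot D\phi)^2+2p\phi^p(X\cdot D\phi)\dv X-p\phi^pD^2w(X,X)\\
&+\tfrac p{p+1}\phi^{p+1}\big((\dv X)^2-|DX|^2\big).
\end{align*}
Consequently,
\[
\tilde z^2\phi^{p-1}=p\phi^pD^2w(X,X)+\frac{\phi^{p+1}}{p+1}\big((\dv X)^2+p|DX|^2\big)+\dv Y .
\]
On $\p U$, the field $X$ is tangential. Hence $Y\cdot\mathbf n=\frac p{p+1}\phi^{p+1}\mathrm{II}(X,X)\ge0$, where $\mathrm{II}$ is the second fundamental form. Therefore
\begin{align*}
\int_U\tilde z^2\phi^{p-1}&=2\int_U\phi^pX\cdot Dz-\int_U\tilde z^2\phi^{p-1}\\
&\le\int_U\phi^p\big(2X\cdot Dz-pD^2w(X,X)\big)-\frac p{p+1}\int_U\phi^{p+1}|DX|^2 .
\end{align*}
Completing the square with $Z=p^{-1}(D^2w)^{-1}Dz$, we arrive at
\[
\int_U\tilde z^2\phi^{p-1}+p\int_U\phi^pD^2w(X-Z,X-Z)+\frac p{p+1}\int_U\phi^{p+1}|DX|^2\le\frac1p\int_\Omega\phi^pw^{ij}z_iz_j .
\]
Letting $t\to0$ proves the inequality. If equality holds, then $X\to Z$ and $DX\to0$ in $L^2_{loc}(\Omega)$. So $Z$ is constant, and $Dz=D(pZ\cdot Dw)$.
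\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
(i) Let $\xi\ne0$ and $w_\xi=\xi\cdot Dw$. Differentiating $\log\det D^2w=n\log(\lambda\phi)$ gives $\phi\,w^{ij}(w_\xi)_{ij}=-nw_\xi$. Hence
\[
w^{ij}(\phi w_\xi)_{ij}=w^{ij}\phi_{ij}w_\xi+2w^{ij}\phi_i(w_\xi)_j+\phi\,w^{ij}(w_\xi)_{ij}=-nw_\xi-2w_\xi-nw_\xi .
\]
So $\phi w_\xi$ solves \eqref{LMA} with $\mu=\frac{2n+2}n\lambda^n$.

We check the boundary condition. Let $d=\dist(\cdot,\p\Omega)$. Since $\phi$ is concave and nonnegative, $|D\phi|\le\phi/d$. By \cite[Theorem 1.1]{Le18}, $\phi\in C^{0,\beta}(\Ob)$ for every $\beta<1$. Taking $\beta=3/4$ gives $|\phi w_\xi|\le Cd^{1/2}$. Thus $\phi w_\xi$ is an eigenfunction of \eqref{LEVP}, and $\mu_2\le\frac{2n+2}n\lambda^n$.

Conversely, let $\psi\in\cE\setminus\{0\}$ and $z=\psi/\phi$. Then $\int_\Omega z\phi^{n+1}=\ell(\psi)=0$ and $\int_\Omega z^2\phi^{n+1}=\|\psi\|_H^2$. The functions $\eta_j=\theta^{-1}P_j\psi$ converge uniformly to $\psi$. They also converge in $C^1_{loc}$, because $L(\eta_j-\psi)=0$ in $\Omega_j$. Moreover,
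\[
\int_{\Omega_j}BD\eta_j\cdot D\eta_j=\mu_2\langle\psi,\eta_j\rangle .
\]
We apply \eqref{ground} to $\eta_j$ and use Fatou's lemma, and then we use Lemma \ref{BL} with $p=n+2$:
\[
(\mu_2-\lambda^n)\|\psi\|_H^2\ge\frac{\lambda^n}n\int_\Omega\phi^{n+2}w^{ij}z_iz_j\ge\frac{n+2}n\,\lambda^n\|\psi\|_H^2 .
\]
Hence $\mu_2=\frac{2n+2}n\lambda^n$, and equality holds in Lemma \ref{BL}. So $\psi=\phi w_\xi+c\phi$ for some $\xi\in\R^n$ and $c\in\R$. Both $\psi$ and $\phi w_\xi$ lie in $\cE$, which forces $c=0$.

(ii) We restart the scheme from the convex function $u_1$ and apply \eqref{unif}. It remains to show that the structural constants depend only on $n$.

An affine change of variables multiplies $\det D^2u$, $R_n(u)$ and $\lambda^n$ by the same factor. It therefore preserves the scheme and the inequalities to be proved. By John's lemma, we may assume that $B_1\subset\Omega\subset B_n$. The comparison \eqref{mono}, applied to the eigenfunctions of $B_{1/2}$ and $\Omega$, gives $\lambda\le C(n)$.

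Every concave function $f\in\cC$ satisfies $f\ge\|f\|_\infty\,d/(2n)$. Applying this to $\phi$ and using $\|\phi\|_{n+1}=1$, we get $d/C(n)\le\phi\le C(n)$. So we may take $\omega(s)=C(n)s$. Applying it to $|u_1|$, we get $\|u_1\|_\infty\le C(n)\,\ell(|u_1|)$, so $M\le C(n)$. Finally, $\theta=n/(2n+2)$ by (i). This completes the proof.
\end{proof}

\end{document}
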